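# Ripple lifetime in the 1-d Ising model with saltation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The lifetime of ripples is obtained for the Ising ring with couplings at distances $1$ and $\ell$ under Kawasaki dynamics. For all couplings on the ordered side of Onsager's line, and for ring sizes $\ell^2\ll L=O(\ell^3)$, its logarithm is proved to be $(\frac34+o(1))\kappa\ell^3/L$, up to a power of $\ln\ell$. Here $\kappa$ is an explicit interface stiffness. Ripples decay when two fluctuating interfaces touch, so their metastability weakens as the ring grows. At $L\sim\ell^3$ the lifetime is at most quasi-polynomial.

## 1 Introduction

Vandewalle and Galam [1] described a sand bed by an Ising ring, in which spins are local slopes and saltation is a coupling at distance $\ell$. Simulations and a mean-field argument led them to conclude that ripples are metastable. They also observed that the boundary between ripples and dunes moves with $L$ and $\ell$. The lifetime itself was not determined.

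Here it is determined at fixed temperature, throughout the ordered region. Known bounds for Kawasaki dynamics in the coexistence region are of surface order [2]. The ripple barrier turns out to be much smaller than even the shortest surface scale $\ell$, and it is obtained with its exact constant.

The result is stated in Section 2. The ring is then mapped onto a static contour problem, and its interfaces are analyzed. The two bounds on the lifetime are proved in Sections 5 and 6. Earlier work is discussed in Section 7.

## 2 The model

Spins $\sigma_i=\pm1$ sit on a ring of even length $L$, with energy
$$E=-K_{nn}\sum_i\sigma_i\sigma_{i+1}-K_s\sum_i\sigma_i\sigma_{i+\ell}\,\delta_{\sigma_i,+1}.\tag{1}$$
Let $\Omega$ be the set where $M=\sum_i\sigma_i$ vanishes, and $\pi\propto e^{-E}$ the Gibbs measure on $\Omega$. In the dynamics $X_t$, any two opposite spins are exchanged at rate $1/(1+e^{\Delta E})$.

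Since $\delta_{\sigma_i,+1}=(1+\sigma_i)/2$, the model on $\Omega$ is a ferromagnet with couplings $K_1=K_{nn}$ and $K_2=K_s/2$. (The factor $1/2$ is missing from Eq. (4) of [1].) We assume that both are positive and that
$$\sinh(2K_{nn})\sinh K_s>1,\tag{2}$$
and we set
$$\tau_0=2K_{nn}+\ln\tanh\frac{K_s}{2}>0,\qquad \kappa=\frac{\sinh K_s\,\sinh\tau_0}{\sinh 2K_{nn}}.\tag{3}$$

Fix an integer $n=L/\ell+O(1)$ and put $r=L-n\ell$. The map $(x,y)\mapsto x+\ell y$ identifies the ring with the square-lattice torus of periods
$$w=(\ell,-1),\qquad v=(r,n).$$
Add the diagonals $(1,1)$ with zero coupling. The contours separating opposite spins are then disjoint simple loops on the dual honeycomb lattice.

A contour has *class $v$* if its lift has period $\pm v$. Such contours come in even number. Two of them bound a band that the ring crosses $n$ times, which is a train of $n$ ripples of wavelength about $\ell$. The *ripple state* $R$ is the set of $\sigma\in\Omega$ having a contour of class $v$.

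**Theorem.** *Assume (2). Let $\ell\to\infty$ with $L/\ell^2\to\infty$ and $L=O(\ell^3)$, and put $B=\ell^3/L$. There is a constant $C$ such that, for every $\varepsilon>0$ and*
$$t_\pm=\exp\Big[\big(\tfrac34\pm\varepsilon\big)\kappa B\pm(\ln\ell)^C\Big],$$
*the dynamics started from $\pi(\cdot\mid R)$ satisfies*

*(a) $\ \mathbb P(X_t\in R\text{ for all }t\le t_-)\to1$;*

*(b) $\ \sup_{t\ge t_+}\mathbb P(X_t\in R)\to0$.*

*The same holds if only neighbors on the ring are exchanged.*

Note that $c\le B\ll\ell\ll n$ and $B\sim\ell^2/n$. Positive constants $c,C$ may change from line to line.

A quantity is called *negligible* if it is bounded by a fixed power of $\ln\ell$. These powers never depend on $\varepsilon$. We write $X\lesssim Y$ if $X\le e^{\rm negligible}\,Y$, and $X\approx Y$ if this holds both ways. In particular $L^{\rm negligible}\lesssim1$. The scale $s\ge\ln^2\ell$ is a power of $\ln\ell$, which is fixed in Lemma 5.

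## 3 Mapping onto a static contour problem

### Contour weights

A honeycomb edge $e$ has weight $x_e=e^{-2K_1}$, $e^{-2K_2}$ or $1$, according to the bond it crosses. For a subgraph $G$, let $Z(G)$ be the total weight of the families of disjoint loops in $G$, and $P_G$ the associated probability. For a family $\Gamma$ of disjoint loops or paths, put
$$q_G(\Gamma)=\prod_{e\in\Gamma}x_e\;\frac{Z(G\setminus\Gamma)}{Z(G)},$$
where $G\setminus\Gamma$ has the vertices of $\Gamma$ removed. For loops, this is the probability that they are all present. One has $q_G(\Gamma\cup\Gamma')=q_G(\Gamma)\,q_{G\setminus\Gamma}(\Gamma')$.

We write $q$ on the torus, and $Q$ on the plane or on the cylinder $\mathbb R^2/\mathbb Zv$. Let $\mu(\sigma)$ be the loop probability of the contour set of $\sigma$ on the torus. Then $\pi$ is $\mu$ conditioned on $\Omega$.

The sum $Z(G)$ is the high-temperature expansion of a ferromagnet with $\tanh J_e=x_e$. By Griffiths' inequalities, $q_G(\Gamma)$ decreases as $G$ grows. The total weight of the paths between two vertices is at most the two-point function of that ferromagnet, which increases with $G$. In the plane, contracting the edges of weight $1$ gives the Kramers–Wannier dual model, which is at high temperature by (2).

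We use the following facts about the dual model [3, Theorems A and B]. Its inverse correlation length $\tau$ is a norm, analytic away from $0$. Its two-point function at displacement $z$ lies between $c|z|^{-1/2}e^{-\tau(z)}$ and $Ce^{-\tau(z)}$. Moreover,
$$\tau(z)+\tau(z')-\tau(z+z')\ge c\,(|z|+|z'|-|z+z'|).\tag{4}$$
The exact solution [4] gives
$$\tau(z)=\max\{p\cdot z:\ \sinh2K_1\cosh p_1+\sinh2K_2\cosh p_2\le\cosh2K_1\cosh2K_2\}.$$
Expanding at $p_1=0$ yields $\tau(\theta,1)=\tau_0+\kappa\theta^2/2+O(\theta^4)$. Hence a polygon $x=F(y)$ of period $v$, with slopes $o(1)$, has $\tau$-length
$$\tau(v)+\Big(\frac\kappa2+o(1)\Big)\int_0^n(F'-r/n)^2\,dy.\tag{5}$$

Consider disjoint paths $\lambda_1,\dots,\lambda_J$ with prescribed endpoints and displacements $z_j$. Suppose that each is confined to a prescribed region which lifts one-to-one to the plane. Summing over them one at a time, as in [5], gives
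$$\sum q_G(\lambda_1\cup\dots\cup\lambda_J)\le\prod_jCe^{-\tau(z_j)}.\tag{6}$$
This applies to loops after cutting, since deleting an edge does not lower $q_G$.

Measure the diameter of a loop on a lift traversed once. Cutting loops at their successive exits from boxes of large fixed size, we get, uniformly in $G$ and in the vertex $a$,
$$\sum_{\lambda\ni a,\ \operatorname{diam}\lambda\ge d}q_G(\lambda)\le Ce^{-cd}.\tag{7}$$
For $b\ge\ln^2\ell$, let $S_b$ be the sum of the diameters of the loops of diameter greater than $b$. Expand $\prod_\lambda(1+(e^{c\operatorname{diam}\lambda}-1))$ and apply (7). On the torus this gives $E_Ge^{cS_b}\le\exp(CLe^{-c'b})$, so
$$P_G(S_b\ge d)\le Ce^{-cd}.\tag{8}$$

### Locality

Let $\ln^2\ell\le b\le\ell^{1/4}$. Let $Y_x=\pm1$ be the parity of the number of loops of diameter at most $b$ that surround the site $x$.

**Lemma 1.** *(i) For $\Gamma$ of polynomial size, $\ln q(\Gamma)=\sum_{a\in\Gamma}\psi_a(\Gamma)+o(1)$. The terms $\psi_a$ are bounded, translation covariant, and depend only on $\Gamma$ within distance $b$ of $a$. The same terms give $\ln Q(\Gamma)$.*

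*(ii) Restricting $G$ to the ball of radius $4b$ around $x$ changes $E_GY_x$ by $O(e^{-cb})$. Its value $m_b$ on the full ball tends to a positive limit.*

*Proof.* The ratio $\varrho_G(a)=Z(G\setminus a)/Z(G)$ is at least $1/8$, and $1-\varrho_G(a)=\sum_{\lambda\ni a}q_G(\lambda)$. Let $G'$ be the part of $G$ within distance $b$ of $a$. Griffiths' inequalities and (7) give
$$\varrho_{G'}(a)-Ce^{-cb}\le\varrho_G(a)\le\varrho_{G'}(a).$$
For (i), remove the vertices of $\Gamma$ one at a time, localize each ratio, and average the logarithm over all orders of removal.

For (ii), let $A$ be the ball of radius $b$ around $x$. The loops meeting $A$ are exactly $\Gamma$ with probability $\prod_{e\in\Gamma}x_e\,Z(G\setminus(\Gamma\cup A))/Z(G)$. If $\Gamma$ stays within $3b$ of $x$, the restriction changes this by a factor $1+O(b^2e^{-cb})$. The other cases are controlled by (7). On the full ball, the loop model is the Ising model with plus boundary condition. So $m_b$ tends to the spontaneous magnetization, which is positive under (2) [4]. ∎

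### Magnetization

Let $\Phi$ be a spin configuration with contour set $\Gamma$. Given $\Gamma$, the remaining loops follow the loop measure on the torus minus $\Gamma$. When they are contractible, flipping their interiors in $\Phi$ gives a configuration with magnetization $M$.

Put $\overline M_b(\Gamma)=\sum_x\Phi(x)\,EY_x$, where only the added loops count in $Y_x$. By Lemma 1,
$$\overline M_b(\Gamma)=m_b\sum_x\Phi(x)+\sum_x\Phi(x)(y_x-m_b)+o(1).\tag{9}$$
Here $y_x$ depends only on $\Gamma$ within distance $4b$ of $x$, and equals $m_b$ if no part of $\Gamma$ is that close. We write $\overline M=\overline M_s$.

We call $\Phi$, or $\Gamma$, a *frame* if it has a negligible number of contours, with $o(L)$ vertices in all. A frame is *balanced* if $|\overline M(\Gamma)|/\sqrt L$ is negligible. Let $E_\Gamma$ be the set of $\sigma\in\Omega$ obtained from $\Phi$ by adding only loops of diameter at most $s$.

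**Lemma 2.** *(i) For any $\Gamma$, $V\ge1$ and $b\le d\le\ell/2$, the added loops satisfy $S_b<d$ and $|M-\overline M_b(\Gamma)|\le V+Cd^2$, except with probability*
$$Ce^{-cd}+Cb^2e^{-cV^2/(b^2L)}.$$

*(ii) For a balanced frame, $\mu(E_\Gamma)\approx q(\Gamma)$.*

*Proof.* (i) By (8) we may assume $S_b<d$. Then all added loops are contractible, and $M$ differs from $\sum\Phi(x)Y_x$ by $O(d^2)$.

Split the sites into $O(b^2)$ classes, with mutual distances greater than $10b$ in each class. Within a class, reveal in turn the loops meeting the ball of radius $b$ around each site $x$. By Lemma 1(ii), the conditional mean of $Y_x$ is $EY_x+O(e^{-cb})$, unless a loop already revealed comes within $4b$ of $x$. Such a loop has diameter greater than $b$, so there are only $O(d^2)$ exceptional sites in all. Azuma's inequality in each class concludes.

(ii) Clearly $\mu(E_\Gamma)\le q(\Gamma)$. Apply (i) with $b=d=s$ and $V=s^2\sqrt L$. With probability $1-o(1)$, all added loops have diameter at most $s$, and $|M|\le A\sqrt L$ for a negligible $A\ge s^2$.

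Choose $cL$ disjoint elementary hexagons that do not meet $\Gamma$. Condition on all added loops other than these hexagons. The hexagons left untouched are then present independently, each with a fixed probability in $(0,1)$.

Each hexagon is untouched with probability at least $8^{-6}$. So, with probability at least $c$, there are $cL$ untouched hexagons lying in backgrounds of one sign. Condition also on the states of all other hexagons. Then $M$ is an even constant plus or minus twice a binomial variable with at least $cL$ trials.

By Chebyshev's inequality and the first paragraph, with probability at least $c$ we have in addition no loop of diameter greater than $s$ and a conditional mean within $2A\sqrt L$ of zero. Stirling's formula then gives $M=0$ with conditional probability at least $cL^{-1/2}e^{-CA^2}$. ∎

## 4 Interface treatment

An *interface* is a simple loop winding once around the cylinder, oriented along $v$. Contours of class $v$ lift to interfaces.

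Fix a small constant $\eta>0$, to be chosen in Section 6. A path is *$s$-regular* if the displacement $z$ of each forward subarc satisfies $|z_1|\le\eta z_2+s$. It is *regular* if this holds with some negligible number in place of $s$.

Suppose $z$ violates this inequality, and $u$ is an upward vector of slope $o(1)$. The maximizer $p$ in the formula for $\tau(u)$ tends to $(0,\tau_0)$. Therefore
$$\tau(z)+\tau(u-z)-\tau(u)\ge\tau(z)-p\cdot z\ge c|z|\ge c's.\tag{10}$$

**Joining.** Consider a closed walk winding once around the cylinder, made of a negligible number $k$ of $s$-regular simple arcs. It is $O(ks)$-regular, so any subwalk with displacement $O(s)$ has diameter $O(ks)$. Different arcs can therefore come within distance $s$ of each other only within $O(ks)$ of a junction.

Erasing the loops formed there gives an $O(ks)$-regular interface, which coincides with the arcs away from the junctions. By Lemma 1, its weight is $\approx$ the product of the planar weights of the arcs. Given their endpoints, the arcs are recovered from the interface with $\lesssim1$ choices.

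### Cost of a deformation

From now on $k=\lceil\ln^2\ell\rceil$. A *marking* of a pair of contours of class $v$ is a choice of between $1$ and $k$ vertices on each. Its *excess* is $\sum_j\tau(z_j)-2\tau(v)$, where the $z_j$ are the displacements between consecutive marks.

**Lemma 3.** *The pairs admitting a marking of excess at least $e\ge0$ have total $q$-weight at most*
$$\exp[-2\tau(v)-(1-o(1))e+C\ln^3\ell].$$

*Proof.* Follow each contour from one of its marks. Add a new mark whenever the displacement from the last added mark (or from the start) reaches $\ell/4$ horizontally or $n/4$ vertically. This does not lower the excess, and it confines each piece to a box to which (6) applies.

Let the polygons through the starting and added marks have $J$ sides, total horizontal variation $X$, and total vertical variation $Y\ge2n$. Then $J-2\le4X/\ell+4Y/n$. Their $\tau$-length is at least
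$$\tau(X,Y)\ge\tau_0Y+c\min(X^2/Y,X),$$
whereas $2\tau(v)\le2\tau_0n+CB$.

Suppose $J\ge k$. If $Y\le4n$, then $X\ge cJ\ell$, and the excess is at least $c\min(J^2B,J\ell)$. If $Y>4n$, it is at least $c(X+Y)\ge c'J\ell$. In both cases it is at least $cJ\ln^2\ell$.

There are at most $L^{C(J+k)}$ choices of marks and displacements. For $J\ge k$, a fraction $O(1/\ln\ell)$ of the excess pays for them. For $J<k$ they cost $e^{C\ln^3\ell}$. Summing (6) proves the claim. ∎

**Lemma 4.** *Let $g$ be a fixed smooth function on $[0,1]$ with $g(0)=g(1)=0$. The $O(\ln^4\ell)$-regular interfaces within distance $o(\ell)$ of the curve $x=ry/n+\ell g(y/n)$ have total $Q$-weight*
$$\gtrsim\exp\Big[-\tau(v)-\Big(\frac\kappa2+o(1)\Big)B\int_0^1g'^2\Big].$$

*Proof.* Choose $k$ vertices along the curve, evenly spaced in height. Consider two consecutive ones, with displacement $z$.

The simple planar paths between them have total weight at least $c|z|^{-1/2}e^{-\tau(z)}$. Indeed, this sum is the part of the expansion of the two-point function in which both sources have degree one. A source of degree three is reduced to degree one by adding a hexagon modulo $2$, at a bounded cost.

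Discard the paths that are not $\ln^2\ell$-regular. Discard also those with a vertex through which the detour costs more than $(\ln\ell)^{3/2}$ in $\tau$-length. By (4), (6) and (10), this removes a fraction $o(1)$ of the weight. By (4), the remaining paths stay within $C[(n/k)(\ln\ell)^{3/2}]^{1/2}=o(\ell)$ of their chord. Join the $k$ paths and use (5). ∎

### Adjusting the magnetization

Let $b_y$ be the first vertex of height at least $y\in\mathbb Z$ on the periodic lift of an interface. These vertices are translates of one another by $\mathbb Z^2$. The arc from $b_y$ to $b_{y+1}$ is called *block $y$*. Blocks of an $s$-regular interface have diameter $O(s)$.

Let $\gamma=(\gamma_1,\gamma_2)$ be a pair of regular interfaces such that $\gamma_1,\gamma_2,\gamma_1+w$ are disjoint and lie in this order from left to right. It defines a frame, with plus spins between $\gamma_1$ and $\gamma_2$. Its *gap* is the smaller of the two distances between consecutive curves.

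If the gap exceeds $10s$, Lemma 1 and (9) give
$$q(\gamma)\approx Q(\gamma):=Q(\gamma_1)Q(\gamma_2),\qquad \overline M(\gamma)=h(\gamma_2)-h(\gamma_1)-m_sL+o(1).\tag{11}$$
Here $h(\gamma_i)$ is $2m_s$ times the signed number of sites between a fixed reference interface and $\gamma_i$, plus a sum of local, translation-covariant terms along $\gamma_i$. That sum is at most $n$ times a negligible number. For any pair, ordered or not, put $\widetilde M=h(\gamma_2)-h(\gamma_1)-m_sL$.

To *offset* an interface by an integer $U=in+j$, with $0\le j<n$, move all its blocks $i$ steps to the right and blocks $0,\dots,j-1$ one step further. Then join them by connectors of bounded length. The local terms change only near the two junctions, so $h$ changes by $2m_sU$ plus a negligible amount. The weight changes by a factor $\approx1$.

**Lemma 5.** *One has $\mu(R)\approx e^{-2\tau(v)}$. Call a pair $\gamma$ typical if it is $s$-regular and $|\overline M(\gamma)|\le2s^2\sqrt L$. If $s$ is a large enough power of $\ln\ell$, the sets $E_\gamma$ with $\gamma$ typical have total probability $1-o(1)$ under $\pi(\cdot\mid R)$.*

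*Proof.* The upper bound is Lemma 3. For the lower bound, take $s=\ln^2\ell$ and two interfaces from Lemma 4 with $g=0$. Translate the second by $\lfloor\ell/2\rfloor$, so that $\widetilde M=o(L)$. An offset $U=o(L)$ then makes $\widetilde M$ negligible and leaves a gap of at least $\ell/3$. These balanced frames have total weight $\gtrsim e^{-2\tau(v)}$, and Lemma 2(ii) gives
$$\mu(R)\ge\exp[-2\tau(v)-(\ln\ell)^{C_1}].$$

Now take $s=(\ln\ell)^{C_1+5}$. By (10) and Lemma 3, pairs that are not $s$-regular have weight at most $\exp[-2\tau(v)-cs]$. By Lemma 3 and Lemma 2(i) with $b=d=s$ and $V=s^2\sqrt L$, the same bound holds for the other exceptional configurations. ∎

Ripples are far from equilibrium. Flipping the sites $1,\dots,i$ of the ring changes the energy by $O(\ell)$, and gives $M=0$ for some $i$. With (8), this shows $\mu(\Omega)\ge e^{-C\ell}$. Hence $\pi(R)\le e^{-(2\tau_0-o(1))n}$.

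## 5 Ripple metastability

We prove (a). If $B\le\ln\ell$, it follows from the bound $L^2$ on the total jump rate. So assume $B>\ln\ell$.

Call a configuration *pinched* if $|M|\le2$ and it has contours of class $v$, all of which disappear when one particular spin is flipped. These contours must all touch the hexagon of that spin. An exchange consists of two flips. So every configuration from which $R$ can be left is within one flip of a pinched one. We claim that
$$\mu(\text{pinched})\lesssim\exp[-2\tau(v)-(\tfrac34-\varepsilon)\kappa B].\tag{12}$$

Fix a small $\delta>0$ and choose two contours of class $v$. Apply Lemma 3 with $e=0$, and Lemma 2(i) with $b=\ell^{1/4}$, $d=\ell/2$ and $V=\delta L$. After discarding a weight $\lesssim e^{-2\tau(v)-c\ell}$, there are no other winding contours, and the pair has $|\overline M_b|\le2\delta L$. Since $B\ll\ell$, it suffices by Lemma 3 to find a marking of excess at least $(\frac34-\frac\varepsilon2)\kappa B$. Suppose there is none.

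Take two consecutive lifts to the cylinder that touch the same hexagon, placed at height $0$. On each, mark a touching vertex and the first subsequent vertices at heights $jn/k_0$, where $k_0=\lceil\delta^{-2}\rceil$ and $0<j<k_0$. The two polygons are graphs $x=F_1(y)$ and $x=F_2(y)$. Their slopes are $o(1)$, because the excess is $O(B)$ and $k_0B/n\to0$.

Adding any further mark also leaves the excess $O(B)$. By (4), each contour therefore lies within $C(\sqrt{Bn/k_0}+B)\le C'\delta\ell$ of its polygon. By (9), each of the two bands has area $L/2+O(\delta L)$. Thus $H=F_2-F_1$ satisfies
$$H(0)=H(n)=O(1),\qquad\int_0^nH\ge(\tfrac12-C\delta)\,n\ell.$$

A function vanishing at $0$ and $n$ obeys $\int H'^2\ge12(\int H)^2/n^3$, with equality for a parabola. By (5), the excess is at least
$$\Big(\frac\kappa4-o(1)\Big)\int_0^nH'^2\ge(\tfrac34-C\delta)\kappa B.$$
For small $\delta$ this is a contradiction, and (12) follows.

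The dynamics with exits from $R$ suppressed is stationary under $\pi(\cdot\mid R)$. Hence the probability of an exit before time $t$ is $\lesssim t\,\mu(\text{pinched})/\mu(R)$. Lemma 5 and (12) give (a).

## 6 Ripple decay

For (b), typical ripples are transported along routes of balanced frames. A route first bends the interfaces until they almost touch, and then cuts the band open. For $f$ on $\Omega$, put
$$\mathcal E(f)=\sum_{\sigma\in\Omega}\mu(\sigma)\sum_{\sigma'}\big(f(\sigma')-f(\sigma)\big)^2,$$
where $\sigma'$ runs over the results of one exchange.

### Moves between frames

The conservation law is handled by a discrete form of the mountain-climbing theorem [6].

**Lemma 6.** *Let $(d_y)$ be $N$-periodic with $|d_{y+1}-d_y|\le\Delta$. There is a sequence of at most $(N+1)^2$ distinct intervals $[\alpha,\beta)$, leading from an empty interval to a full period, in which each step moves one endpoint by one unit and $|d_\alpha-d_\beta|\le\Delta$ throughout.*

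*Proof.* Let $d$ be minimal at $y_0$ and maximal at $y_1\in[y_0,y_0+N]$. Consider $F=d_\alpha-d_\beta$ on the rectangle $[y_0,y_1]\times[y_1,y_0+N]$. It vanishes at the corners $(y_1,y_1)$ and $(y_0,y_0+N)$. It is nonpositive on one boundary arc between them, and nonnegative on the other.

Suppose no lattice path with $|F|\le\Delta$ joins these corners. By planar duality, a path with diagonal steps allowed joins the two arcs and has $|F|>\Delta$. But $F$ changes by at most $2\Delta$ per step, so it cannot change sign on this path. ∎

Let $\mathcal N_\Gamma$ be the set of $\sigma\in\Omega$ that agree with the frame $\Gamma$ on all but $r_0$ of the sites bordering its contours. Here $r_0$ is a large enough negligible number. Let $\mathcal E_\Gamma(f)$ be the part of $\mathcal E(f)$ with $\sigma\in\mathcal N_\Gamma$.

Flipping at most $r_0$ spins of such a $\sigma$ produces all the contours of $\Gamma$. A configuration has $O(L)$ contours, and a frame has a negligible number. Consequently
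$$\mu(\mathcal N_\Gamma)\lesssim q(\Gamma),\qquad\#\{\Gamma:\sigma\in\mathcal N_\Gamma\}\lesssim1,\qquad\sum_\Gamma\mathcal E_\Gamma(f)\lesssim\mathcal E(f).\tag{13}$$
Also $E_\Gamma\subset\mathcal N_\Gamma$, since an added loop can enclose only contours of $\Gamma$ of diameter at most $s$.

**Lemma 7.** *If the frames $\Gamma$ and $\Gamma'$ differ on a negligible number of sites, possibly none, then*
$$\sum_{\sigma\in E_\Gamma,\ \sigma'\in E_{\Gamma'}}\mu(\sigma)\mu(\sigma')\big(f(\sigma)-f(\sigma')\big)^2\lesssim q(\Gamma)\,\mathcal E_\Gamma(f).$$

*Proof.* Let $D=\{x:\sigma_x\ne\sigma'_x\}$. A bond with exactly one end in $D$ contributes a constant to $\mu(\sigma)\mu(\sigma')$. A bond inside $D$ contributes with a doubled coupling. Expanding these last bonds,
$$\mu(\sigma)\mu(\sigma')=\sum_\omega\Pi(\sigma,\sigma',\omega),\qquad\Pi=c(D,\sigma|_{D^c})\prod_{e\in\omega}(e^{4K_e}-1).$$
Here $\omega$ runs over the sets of bonds inside $D$ that join equal spins of $\sigma$.

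Each cluster of $\omega$ has constant spin in both $\sigma$ and $\sigma'$. If its diameter exceeds $s$, no added loop surrounds it, so it lies in the set where the two frames differ. Hence every cluster has negligible size.

List the sites of $D$ cluster by cluster, by a rule depending only on $(D,\omega)$. The sum of $\sigma$ over $D$ is zero, so Lemma 6 applies to its partial sums, with $\Delta=1$. Flip both $\sigma$ and $\sigma'$ on each of the resulting cyclic intervals, obtaining pairs $(\xi,\xi')$. At every second step both magnetizations vanish. The configurations $\xi$ at these steps form a path of exchanges from $\sigma$ to $\sigma'$, of length at most $(L+1)^2$.

Both $\xi$ and $\xi'$ lie in $\mathcal N_\Gamma$, since only a negligible number of sites of $D$ border $\Gamma$. Let $\omega_0$ be the set of bonds of $\omega$ that leave the flipped interval. They belong to at most two clusters, so
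$$\Pi(\sigma,\sigma',\omega)\lesssim\Pi(\xi,\xi',\omega\setminus\omega_0).$$
The triple $(\sigma,\sigma',\omega)$ is determined by $(\xi,\xi',\omega\setminus\omega_0)$, the set $\omega_0$, and the interval. The last two have $\lesssim1$ possibilities.

Apply Cauchy–Schwarz along the path, and sum over $\omega\setminus\omega_0$ and $\xi'$. The result is $\lesssim\mu(\mathcal N_\Gamma)\,\mathcal E_\Gamma(f)$, and (13) concludes. ∎

### Bending the interfaces

Put $W=\exp[(\frac34+\frac\varepsilon2)\kappa B]$. Choose $a_0>3/2$ with $a_0^2/3<\frac34+\frac\varepsilon2$. Let $\mathcal T$ be the set of pairs $\gamma'=(\gamma_1',\gamma_2')$ given by Lemma 4 for $g(u)=-a_0u(1-u)$ and $g(u)=a_0u(1-u)$ respectively. They are $s$-regular, and
$$Q(\mathcal T)\gtrsim e^{-2\tau(v)}/W.\tag{14}$$

A route is attached to each typical $\gamma$ and each $\gamma'\in\mathcal T$, and is given the mass $q(\gamma)Q(\gamma')/Q(\mathcal T)$. The *load* of a frame is the total mass of the routes through it. If $\gamma$ has gap at most $s^2$, the bending stage is skipped.

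Otherwise we turn $\gamma_1$ into a horizontal translate of $\gamma_1'$, and then do the same for $\gamma_2$. Let $d_y$ be the horizontal displacement from the vertex $b_y$ of $\gamma_i$ to that of $\gamma_i'$. This sequence is $n$-periodic, with increments $O(s)$.

For each interval $[\alpha,\beta)$ of Lemma 6, use the blocks of $\gamma_i'$ shifted by $-d_\alpha$ inside the interval, and the blocks of $\gamma_i$ outside. Join them by connectors of length $O(s)$. When $\alpha$ changes, update the shifts one block at a time.

At every step, offset the second interface so that $\widetilde M$ stays within a negligible distance of its initial value. Before this offset, one step changes $\widetilde M$ by a negligible amount. So the offset, initially zero, also changes by a negligible amount per step.

Each interface has a bounded number of junctions and is $O(s)$-regular. In one step it moves by a distance $O(s)$, and the bands change on a negligible number of sites. The number of steps is polynomial.

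If the process ran to its end, $\widetilde M=o(L)$ would force a mean separation $\ell/2+o(\ell)$. The separation at height $un$ would then be
$$\ell\Big[\frac12-\frac{a_0}3+2a_0u(1-u)\Big]+o(\ell),$$
which is negative at $u=0$. So the gap must fall to $s^2$ or less at some step, and we stop at the first such step. Up to and including that step, the pair is ordered and its gap exceeds $10s$. By (11), it is a balanced frame.

Let $\zeta$ be a frame on this part of a route. The unused blocks form a complementary pair $\zeta^*$. For the interface being changed, take the blocks of $\gamma_i'$ outside $[\alpha,\beta)$, and those of $\gamma_i$ shifted by $d_\alpha$ inside. For the other interface, take whichever of the two originals is not in use.

Every block now appears once in $\zeta$ or $\zeta^*$, apart from changes near junctions. Lemma 1 and (11) therefore give
$$q(\gamma)Q(\gamma')\approx q(\zeta)Q(\zeta^*).$$
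Moreover, $(\gamma,\gamma')$ is recovered from $(\zeta,\zeta^*)$ with $\lesssim1$ choices. It suffices to specify the junctions, the shifts, and the edges near the junctions.

The interfaces of $\zeta^*$ are regular and have polynomially many possible positions. Open each into a planar path of displacement $v$. Lemma 1 and (6) give $\sum Q(\zeta^*)\lesssim e^{-2\tau(v)}$. With (14), the load from the bending stage obeys
$$\operatorname{load}(\zeta)\lesssim W\,q(\zeta).\tag{15}$$
Routes that skip this stage contribute only $q(\gamma)$ to the load of $\gamma$, so (15) covers them too.

### Opening the band

We have reached a regular balanced frame $\zeta$ with gap at most $s^2$. By spin symmetry, assume that the plus band is the narrow one, at height $y_*$. By regularity, its width in row $y_*+j$ is at most $2\eta j$ plus a negligible amount. The minus band has area $L/2+o(L)$, so by regularity it contains a disc of radius $c\ell$.

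Put $j_0=\lceil\sqrt{B\ell}\,\rceil$. Then $B\ll j_0\ll\ell$ and $j_0\ge c\sqrt\ell$. Flip the sites of the plus band in rows $y_*,\dots,y_*+j_0$, one at a time and row by row. With each flip, add one plus site to a square droplet grown layer by layer at the center of the disc.

Let $\Gamma$ be a configuration reached while row $y_*+j$ is being treated. Apart from a negligible number of edges, its contours arise from $\zeta$ as follows. Two arcs of height $j$ are removed, and two caps and the droplet boundary are added. The added length is at most $C\sqrt\eta\,j$ plus a negligible amount, with $C$ independent of $\eta$.

Thus $\Gamma$ is a frame. It is balanced, because $\sum_x\Phi(x)$ is conserved and the second sum in (9) changes by at most $j_0\le\sqrt L$ times a negligible number.

By Lemma 1,
$$q(\zeta)\lesssim q(\Gamma)\,Q(\text{the two arcs})\,e^{C\sqrt\eta\,j}.$$
The frame $\zeta$ is recovered from $\Gamma$ and the arcs with $\lesssim1$ choices. By (6), the arcs have total weight $\lesssim e^{-2\tau_0j}$. We now fix $\eta$ so that $C\sqrt\eta\le\tau_0$. With (15), the load from the opening stage obeys
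$$\operatorname{load}(\Gamma)\lesssim W\,e^{-\tau_0j}\,q(\Gamma).\tag{16}$$

### End of the proof

Consider a route $\Gamma^0=\gamma,\dots,\Gamma^N$. All its frames are balanced, consecutive ones have weights $q(\Gamma^i)\approx q(\Gamma^{i+1})$, and $N$ is polynomial. Compare the averages of $f$ over the successive sets $E_{\Gamma^i}$. Lemmas 2(ii) and 7, with Cauchy–Schwarz, give
$$\frac1{q(\gamma)}\sum_{E_\gamma}\mu f^2\lesssim\sum_{i=0}^N\frac{\mathcal E_{\Gamma^i}(f)}{q(\Gamma^i)}+\frac1{q(\Gamma^N)}\sum_{E_{\Gamma^N}}\mu f^2.$$
Multiply by the mass of the route and sum over all routes. By (13), (15) and (16),
$$\sum_{\gamma\text{ typical}}\ \sum_{E_\gamma}\mu f^2\lesssim W\,\mathcal E(f)+We^{-\tau_0j_0}\sum_\Omega\mu f^2.\tag{17}$$

Take $f(\sigma)=\mathbb P_\sigma(X_t\in R)$. The dynamics is reversible and its rates are bounded below. The spectral theorem therefore gives $\sum_\Omega\mu f^2\le\mu(R)$ and $\mathcal E(f)\le C\mu(R)/t$. By Lemma 5, Cauchy–Schwarz and (17),
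$$\mathbb P(X_t\in R)\le o(1)+e^{\rm negligible}\Big(\frac Wt+We^{-\tau_0j_0}\Big)^{1/2}.$$
This tends to zero uniformly in $t\ge t_+$, provided the constant $C$ of the theorem is large enough. Statement (b) follows.

It remains to treat exchanges between ring neighbors only. Section 5 is unchanged. For (b), we use the usual moving-particle comparison.

Let $\sigma_x=+1$ and $\sigma_y=-1$. Turn $\sigma_x$ to minus, and list the minus sites $x=x_0,\dots,x_m=y$ along the ring. Let $\sigma^i$ be this configuration with $x_i$ turned to plus. Then $\sigma^0=\sigma$, and $\sigma^m$ is $\sigma$ with $x$ and $y$ exchanged. One passes from $\sigma^i$ to $\sigma^{i+1}$ by moving the minus spin at $x_{i+1}$ back to $x_i$.

All intermediate configurations differ from $\sigma$ on at most four sites. So $\mathcal E(f)$ is at most a polynomial times the nearest-neighbor Dirichlet form, and the proof above applies. ∎

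## 7 Connection to earlier work

The screw-boundary mapping, and the identification of ripples with a band along the cylinder, are from [1]. The mean-field barrier of that paper neglects fluctuations of the domain size. These fluctuations are what sets the lifetime, which is why it decreases with $L$. The theorem holds up to the line $\sinh(2K_{nn})\sinh K_s=1$, on which $\kappa$ vanishes.

The picture of a band breaking through a lens is due to Leung and Zia, and was studied further by Neuhaus and Hager [7]. Moritz et al. [8] related the stability of slabs to the contact of two fluctuating interfaces, using an Edwards–Wilkinson model and simulations. Weak-noise first passage and rupture have also been analyzed for continuum interface equations [9]. The parabola of Section 5 is the optimal fluctuation that such Gaussian descriptions suggest. The contribution here is the proof that it gives the lifetime of the microscopic conservative dynamics.

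On the rigorous side, Cancrini, Cesi and Martinelli [2] bounded the Kawasaki spectral gap in a box by exponentials of its surface, without matching constants. Kim [10] analyzed strip states on a fixed lattice as the temperature tends to zero. Ganguly and Gheissari [11] proved polynomial mixing of an Ising interface at all subcritical temperatures, for the non-conservative Glauber dynamics. They also restrict to regular interfaces and small bubbles, and treat the interface and the bulk separately. None of these results gives the ripple lifetime.

The contour inequalities follow Pfister and Velenik [5]. Encoding a path by a complementary configuration is the method of Jerrum and Sinclair [12]. Lemma 7 combines it with Edwards–Sokal bonds and cluster swapping [13].

## 8 Conclusion

Ripples in the Ising model with saltation survive for a time $T$ with
$$\ln T=\Big(\frac34+o(1)\Big)\,\frac{\sinh K_s\,\sinh\big(2K_{nn}+\ln\tanh(K_s/2)\big)}{\sinh2K_{nn}}\;\frac{\ell^3}{L}+O\big((\ln\ell)^C\big).$$
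For $L\sim\ell^{\,a}$ with $2<a<3$, this is a stretched exponential in $\ell$ with an exact constant. At $L\sim\ell^3$ it is at most quasi-polynomial, however strong the fixed couplings are.

The theorem concerns ripples started in their conditional equilibrium. It does not cover the disordered side of (2), rings much longer than $\ell^3$, or the coarsening that follows the decay.

## References

1. N. Vandewalle and S. Galam, *A 1-d Ising model for ripple formation*, arXiv:cond-mat/0205311.
2. N. Cancrini, F. Cesi and F. Martinelli, J. Stat. Phys. **95** (1999) 215.
3. M. Campanino, D. Ioffe and Y. Velenik, Probab. Theory Relat. Fields **125** (2003) 305; arXiv:math/0111274.
4. L. Onsager, Phys. Rev. **65** (1944) 117; B. M. McCoy and T. T. Wu, *The Two-Dimensional Ising Model* (Harvard, 1973); J. E. Avron, H. van Beijeren, L. S. Schulman and R. K. P. Zia, J. Phys. A **15** (1982) L81.
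5. C.-E. Pfister and Y. Velenik, Commun. Math. Phys. **204** (1999) 269.
6. J. E. Goodman, J. Pach and C. K. Yap, Amer. Math. Monthly **96** (1989) 494.
7. K. Leung and R. K. P. Zia, J. Phys. A **23** (1990) 4593; T. Neuhaus and J. S. Hager, arXiv:cond-mat/0201324.
8. C. Moritz et al., *On the weak scaling of the contact distance between two fluctuating interfaces with system size*, arXiv:2008.09073.
9. B. Meerson and A. Vilenkin, arXiv:1507.00822; M. Gross, arXiv:1708.03466; J. Liu, J. E. Sprittles and T. Grafke, arXiv:2405.13490.
10. S. Kim, arXiv:2405.08488.
11. S. Ganguly and R. Gheissari, *Polynomial mixing for 2D Ising with plus boundary conditions*, arXiv:2611.31180.
12. M. Jerrum and A. Sinclair, SIAM J. Comput. **18** (1989) 1149.
13. R. G. Edwards and A. D. Sokal, Phys. Rev. D **38** (1988) 2009; S. Sheffield, *Random Surfaces*, Astérisque **304** (2005).
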